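# Nearly Tight Bounds for $(1+\epsilon)$-Approximate TSP in Metrics of Bounded Correlation Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation dimension of Chan and Gupta measures how fast the balls of a metric space grow on average. It is bounded in every doubling metric, and also in some metrics with large dense regions. For the traveling salesman problem (TSP) on $n$ points of bounded correlation dimension, the best known approximation scheme takes time $\exp(O(n^\delta))$, for any fixed $\delta>0$.

We give the first quasi-polynomial scheme. For fixed accuracy and correlation dimension $k$, it is randomized and runs in time
$$n^{O((\log\log n)^{k+6})}.$$

We also show that the exponent of $\log\log n$ is conditionally optimal up to an additive constant. A scheme with running time $n^{O((\log\log n)^t)}$ would decide 3SAT with $m$ clauses in time
$$2^{O(m/\log^{k-t-c}m)},$$
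where $c$ is an absolute constant. Hence the polynomial-time schemes for doubling metrics do not extend to bounded correlation dimension, unless 3SAT can be solved in time $2^{O(m/\log^a m)}$ for every constant $a$.

## 1 Introduction

Metric TSP asks for a shortest closed tour through an $n$-point metric space $(X,d)$. It is APX-hard even when all distances are 1 or 2 [PY93], so an approximation scheme must restrict the metric. The usual restriction is low dimension.

Arora [Aro98] and Mitchell [Mit99] gave polynomial-time approximation schemes (PTASs) for Euclidean instances. Later work improved the running time [RS98, BG13, KNW21]. For metrics of bounded doubling dimension, Talwar [Tal04] found a quasi-polynomial scheme and Bartal, Gottlieb and Krauthgamer [BGK16] found a PTAS. Faster schemes followed [Got15, BBGH24].

One dense ball is enough to make the doubling dimension large. Chan and Gupta [CG12] therefore introduced an average-case notion. A metric has *correlation dimension* at most $k$ if, in every net, the number of pairs within distance $r$ grows by a factor of at most $2^k$ when $r$ is doubled. The correlation dimension is at most a constant times the doubling dimension. In the other direction, a metric of bounded correlation dimension can contain $\sqrt n$ equidistant points.

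The standard tools for doubling metrics fail in this larger class. Balls have no constant packing bound, the class is not closed under taking subsets, and $(1+\epsilon)$-spanners can need $\Omega(n^{3/2})$ edges [CG12]. Le's spanners for the class have lightness $\tilde O(\sqrt n)$ [Le20].

Chan and Gupta nevertheless obtained a $(1+\epsilon)$-approximation in time $\exp(O(n^\delta\epsilon^{-4k}))$ for every constant $\delta>0$. To our knowledge this bound has not been improved, and it was open whether a quasi-polynomial or polynomial scheme exists.

### 1.1 Our Results

**An approximation scheme.** We reduce the running time from subexponential to slightly superpolynomial.

**Theorem 1.1.** *There is a randomized algorithm that, given an $n$-point metric of correlation dimension at most $k$, where $k\ge1$, and $\epsilon\in(0,1/2)$, returns a $(1+\epsilon)$-approximate tour with probability at least $2/3$. Its expected running time is*
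$$n^{(k/\epsilon)^{O(k)}(\log\log n)^{k+6}}.$$

Only the last step takes more than polynomial time. It solves TSP exactly in a graph of treewidth $(k/\epsilon)^{O(k)}\log n\,(\log\log n)^{k+5}$.

**Lower bound.** The power of $\log\log n$ reflects a difficulty of the problem itself.

**Theorem 1.2.** *There are absolute constants $\epsilon_0>0$ and $c$ with the following property. Let $k\ge6$ be an integer and $t\ge0$. Suppose that TSP in metrics of correlation dimension at most $k$ has a $(1+\epsilon_0)$-approximation running in time $n^{O((\log\log n)^t)}$. Then 3SAT with $m$ clauses can be decided in time $2^{O(m/\log^{k-t-c}m)}$.*

The reduction is deterministic, so a randomized approximation gives a randomized 3SAT algorithm. The two theorems match under the following assumption.

**Hypothesis 1.3.** *For some constant $a$, no bounded-error algorithm decides 3SAT with $m$ clauses in time $2^{O(m/\log^a m)}$.*

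Under this hypothesis, for every fixed $\epsilon\le\epsilon_0$ the best possible running time is $n^{(\log\log n)^{k\pm O(1)}}$, and there is no PTAS once $k$ is a large enough constant.

Refutations of the Exponential Time Hypothesis were recently announced [Ope26, Ant26], so the status of this assumption needs comment. The best bound we know of for 3SAT on $N$ variables is $2^{O(N\log\log N/\sqrt{\log N})}$ (see [Unp26]), which is consistent with Hypothesis 1.3. The hypothesis is stronger than the Satisfiability Hypothesis [MIT26], and we do not exclude a PTAS under that weaker assumption. Theorem 1.1 and the implication in Theorem 1.2 are unconditional.

### 1.2 Technical Overview

Let $M$ be the weight of a minimum spanning tree (MST). In this overview, $k$ and $\epsilon$ are constants.

#### 1.2.1 Upper Bound

We use the portal framework of Arora and Talwar. The metric is partitioned recursively at random, and the tour is rerouted through portals near the cluster boundaries. A cluster with too many portals is *sealed*: we pay for a tree on its portals, after which each child needs only one. Treating dense regions separately is an idea from [CG12, BGK16]. Our task is to pay for all these trees when the threshold is only slightly above $\log n$.

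**Large nets.** A net at scale $r$ has $O(M/r)$ points. If a cluster of diameter about $r$ contains $h$ of them, joining them costs $O(hr)$, while they form $h^2$ close pairs. The correlation dimension bounds the total number of such pairs. We can therefore afford to join them at each of the $O(\log n)$ scales once $h$ is somewhat larger than $\log n$.

Our partitions require a net that is finer than the cluster by a factor of $\Theta(\log\log n)$. The bound on the number of pairs then grows by $(\log\log n)^k$, which explains the running time.

**Much length at fine scales.** A cluster with a small coarse net can still have many portals, because its finer nets are large. We charge this case to the MST. Arya and Mount [AM16] charged large local nets to MST weight, and Höckendorff, Hommelsheim, Sohler and Yue [HHSY26] did so in doubling metrics.

Here we must avoid charging the same weight at all $\log n$ scales, and we have no packing bound. We charge only the *excess* of a fine net over the size it would have on a straight segment. The excess is bounded by a decrease in the Hausdorff content of the MST, so it telescopes in every metric. The geometric weights in the resulting sum resemble the sparsity-sensitive patching of [KNW21].

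#### 1.2.2 Lower Bound

A long line has about $M/r$ net points at every scale $r$, but it contributes to the tour only once. It can thus dilute the pair counts of hard instances at nearly $\log n$ scales at the same time. The device of sharing one core among geometrically separated scales to gain a logarithmic factor appears in the query lower bound of [HHSY26].

Our hard instances are bounded-degree graphs on $s$ vertices. Their balls become large only at radius $\Theta(\log s)$. By that radius the pair count may have grown by nearly $\log^k s$, so we can take $s\approx\log n\,\log^{k}s$. A few additional points make the pair count grow regularly in every net.

### 1.3 Organization of the Paper

Section 2 contains definitions and standard facts. Section 3 bounds the excess. Sections 4 and 5 prove Theorems 1.1 and 1.2, and Section 6 lists open questions.

## 2 Preliminaries

We write $\log$ for $\log_2$ and $B(x,r)$ for the closed ball. A *$\rho$-net* of a set $S$ is a subset whose points are pairwise more than $\rho$ apart and which has a point within distance $\rho$ of every point of $S$. Nets are computed greedily. For $N\subseteq X$, let
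$$P_N(r)=|\{(x,y)\in N\times N: d(x,y)\le r\}|.$$
Pairs with $x=y$ are counted.

**Definition 2.1 ([CG12]).** The *correlation dimension* of $X$ is the least $k$ such that $P_N(2r)\le2^kP_N(r)$ for all $r>0$ and every net $N$ of $X$, of any radius.

Some authors allow points of a $\rho$-net to be exactly $\rho$ apart. Our proofs apply under both conventions. The algorithm runs on a real RAM that can sample exponential random variables.

A *tour* is a connected multigraph on $X$ in which all degrees are even. Its weight $w$ is its total length. Shortcutting turns a tour into a Hamiltonian cycle of no greater weight. Let $\mathrm{OPT}$ be the least weight of a tour, and let $\mathrm{OPT}(G)$ be the least weight of a tour that uses only edges of a graph $G$. We have $M\le\mathrm{OPT}\le2M$.

**Fact 2.2 (Patching).** *Let $H$ be a tour and $T$ a tree on a subset of $X$. Delete from $H$ some edges with both ends in $T$. Then adding each edge of $T$ once or twice, in a suitable way, gives a tour.*

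*Proof.* Adding $T$ once restores connectivity, and all vertices of odd degree then lie in $T$. Duplicate each edge of $T$ that has an odd number of them on each side. ∎

**Fact 2.3 (see [CS03, Kle08]).** *Given a tree decomposition of $G$ of width $\omega\ge2$, a tour of weight $\mathrm{OPT}(G)$ can be found in time $\omega^{O(\omega)}n^{O(1)}$.*

This is the standard dynamic program. Each edge is used at most twice, and a state records the degree parities in a bag and its partition into connected components.

### 2.1 Nets and Cells

Through Section 4, assume $n\ge16$ and $\epsilon\le1/24$. Scale the metric so that $M=n/\epsilon$, and let $L=\lceil\log M\rceil$. Then $\operatorname{diam}X\le2^L\le2M$.

Let $b$ be a positive integer, fixed in Section 4. Compute nested sets $N_L\subseteq N_{L-1}\subseteq\dots\subseteq N_{-b}$, where $N_\ell$ is a $2^\ell$-net of $X$. Map each $x\in X$ to its nearest point of $N_{-b}$, then map that point to its nearest point of $N_{-b+1}$, and so on. Ties are broken by a fixed order.

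The points that arrive at $y\in N_\ell$ form the *level-$\ell$ cell* with *center* $y$. This cell contains $y$ and lies in $B(y,2^{\ell+1})$, so its diameter is at most $2^{\ell+2}$. The cells of one level partition $X$ and refine the cells of the next higher level. Let $n_\ell(S)$ be the number of level-$\ell$ cells that meet $S$.

**Lemma 2.4.** *For $-b\le\ell\le L$ and every integer $j\ge0$, we have $P_{N_\ell}(2^{\ell+j})\le2^{kj}\cdot2M/2^\ell$.*

*Proof.* If $|N_\ell|\ge2$, every tour has weight at least $2^\ell|N_\ell|$. Hence $|N_\ell|\le2M/2^\ell$, and this also holds if $|N_\ell|=1$. Since $P_{N_\ell}(2^\ell)=|N_\ell|$, the claim follows by applying Definition 2.1 $j$ times. ∎

This lemma is the algorithm's only use of the correlation dimension.

## 3 The Excess of a Net Hierarchy

For a level-$\ell$ cell $v$ and an integer $t$ with $1\le t\le\ell+b$, define the *excess*
$$x_t(v)=\max\{0,\ 2^{\ell-t}n_{\ell-t}(v)-20\cdot2^\ell\}.$$
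The following bound holds in every metric space and does not depend on the number of levels.

**Lemma 3.1.** *For each $t\ge1$, the sum of $x_t(v)$ over all cells $v$ of all levels $\ell\ge t-b$ is at most $4(t+5)M$.*

*Proof.* Embed $X$ isometrically in $\ell_\infty^n$. Let $\Gamma$ be the union of the straight segments that represent the MST edges. For $s>0$, let $\mathcal H(s)$ be the infimum of $\sum_U\operatorname{diam}U$ over finite covers of $\Gamma$ by sets $U$ of diameter at most $s$. This Hausdorff content is nonincreasing in $s$ and lies in $[0,M]$. We claim that
$$\sum_{v\text{ of level }\ell}x_t(v)\le4\big(\mathcal H(2^{\ell-t-2})-\mathcal H(2^{\ell+3})\big).\tag{1}$$
Summing (1) over $\ell$ proves the lemma, since at most $t+5$ positive terms survive the cancellation.

If $|N_{\ell-t}|=1$, the left side of (1) is zero. Otherwise, let $\rho=2^{\ell-t-2}$ and take any finite cover by sets of diameter at most $\rho$. Assign a set to $y\in N_{\ell-t}$ if it meets the closed ball of radius $\rho$ around $y$. These net points are more than $4\rho$ apart, so no set is assigned twice.

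The set $\Gamma$ is connected and contains $y$ and another net point. The 1-Lipschitz function $\|\cdot-y\|_\infty$ therefore takes every value in $[0,\rho]$ on $\Gamma$. It follows that the sets assigned to $y$ have total diameter at least $\rho$.

For each level-$\ell$ cell $v$ with $x_t(v)>0$, replace all sets assigned to centers of level-$(\ell-t)$ cells in $v$ by their union. The union has diameter at most $2^{\ell+2}+4\rho\le5\cdot2^\ell$. This lowers the total diameter by at least
$$\rho\,n_{\ell-t}(v)-5\cdot2^\ell=x_t(v)/4.$$
All sets of the new cover have diameter at most $2^{\ell+3}$. Taking the infimum over the original cover gives (1). ∎

## 4 An Approximation Scheme for Bounded Correlation Dimension

We use the parameters
$$b=\lceil4\log(kL/\epsilon)\rceil+20,\qquad\lambda_0=5kb,\qquad g=\lceil\log(2^{14}\lambda_0/\epsilon^2)\rceil,$$
$$\Lambda=2^{5kb},\qquad K=2^{(g+1)k+g}L/\epsilon,\qquad q=2^{g+3}b^2K.$$
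They satisfy $14\le g<b$ and $2^b\ge2^{20}L^2/\epsilon$.

### 4.1 The Algorithm

The algorithm builds a hierarchy of *clusters*. The level-$i$ clusters partition $X$ and have diameter at most $2^i$. Unlike cells, they are random. Fix a cluster $C$ of level $i\ge1$. We call the cells of level $i-g$ *coarse* and those of level $i-b$ *fine*.

**Types of clusters.** A point $x$ is *$i$-calm* if $|N_{i-b}\cap B(x,2^{i+b})|\le\Lambda$. The cluster $C$ is *crowded* if one of its points is not $i$-calm. If $C$ is not crowded, define
$$h(C)=n_{i-g}(C),\qquad e_t(C)=\sum_{\text{coarse }v\text{ meeting }C}x_t(v),\qquad e(C)=\sum_{t=1}^{b-g}e_t(C).$$
Such a cluster is *dense* if $h(C)>K$ or $e(C)>2^iKb^2/\epsilon$, and *open* otherwise. Crowded and dense clusters are called *sealed*.

**Splitting a cluster.** We use the exponential shifts of Miller, Peng and Xu [MPX13]. Let $Y$ be a $2^{i-3}$-net of $C$, and let $\lambda(C)=\ln(4|Y|)$. Note that $\lambda(C)\le L$.

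In one *trial*, each $y\in Y$ independently draws an exponential variable $\sigma_y$ of rate $8\lambda(C)/2^i$. Each $u\in C$ joins the $y$ that maximizes $\sigma_y-d(u,y)$. The nonempty parts are the *children* of $C$.

**Portals.** Let $\tau=i-b$ if $C$ is crowded, and $\tau=i-g$ otherwise. For each child $D$, put $D_\tau=D$ and
$$D_j=\{u\in D: d(u,C\setminus D)\le2^{j+1}/\epsilon\}\qquad(i-b\le j<\tau).$$
Let $Z_j(D)$ be a $2^{j+2}$-net of $D_j$. The *portal set* $Z(C)$ is the union of all these nets. Write $z_j=\sum_D|Z_j(D)|$.

> **Algorithm 1.**
> 1. Let $X$ be the only cluster of level $L$, and let $G$ be the edgeless graph on $X$.
> 2. For $i=L,\dots,1$ and each level-$i$ cluster $C$:
>    - Repeat trials until all $\sigma_y\le2^{i-3}$ and, if $C$ is open, $|Z(C)|\le q$. The children in the accepted trial become clusters of level $i-1$.
>    - If $C$ is open, add to $G$ all edges between points of $Z(C)$.
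>    - If $C$ is sealed, choose a *hub* in $Z_\tau(D)$ for each child $D$. Add to $G$ a star on the hubs, centered at one of them.
> 3. Add to $G$ a spanning star of each level-0 cluster.
> 4. Compute an optimal tour in $G$ by Fact 2.3, and shortcut it.

In an accepted trial, a point that joins $y$ is within distance $\sigma_y+2^{i-3}\le2^{i-2}$ of $y$. The children therefore have diameter at most $2^{i-1}$, as required.

### 4.2 Analysis

This subsection proves the following guarantee.

**Lemma 4.1.** $\mathbb E[\mathrm{OPT}(G)]\le(1+O(\epsilon))\,\mathrm{OPT}$.

We first study one trial, then bound the cost of sealing, and finally transform an optimal tour into a tour in $G$.

**One trial.** For a nonempty set $Q\subseteq C$, let $\mu(Q)$ be the number of children that meet $Q$. Bounds of the following kind are known [MPVX15].

**Lemma 4.2.** *If $\operatorname{diam}Q\le s$, then in one trial $\mathbb E[\mu(Q)]\le\exp(16\lambda(C)s/2^i)$.*

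*Proof.* We may assume $|Y|\ge2$. Fix $u\in Q$, and put $V_y=\sigma_y-d(u,y)$ and $W_y=\max_{y'\ne y}V_{y'}$. If a point of $Q$ joins $y$, then $V_y\ge W_y-2s$.

Let $\beta$ be the rate of the exponential variables. Since $V_y$ is independent of $W_y$,
$$\Pr[V_y\ge W_y-2s]\le \exp(2\beta s)\Pr[V_y\ge W_y].$$
The probabilities on the right sum to 1 over $y\in Y$. ∎

**Lemma 4.3.** *Let $x$ be $i$-calm. If $A$ is a cluster of level $i'\in[i,i+b-1]$ with $d(x,A)\le2^i$, then $\lambda(A)\le\lambda_0$. In particular, $\lambda(C)\le\lambda_0$ if $C$ is not crowded.*

*Proof.* The points of the net $Y$ of $A$ are more than $2^{i-3}\ge2^{i-b+2}$ apart, so they lie in distinct cells of level $i-b$. The centers of these cells are within distance $2^i+2^{i'}+2^{i-b+1}\le2^{i+b}$ of $x$. Hence $|Y|\le\Lambda$, and $\ln(4\Lambda)\le\lambda_0$. ∎

**Lemma 4.4.** *In one trial, $\mathbb E[z_\tau]\le2n_\tau(C)$. If $C$ is not crowded and $1\le t\le b-g$, then*
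$$\mathbb E[z_{\tau-t}]\le h(C)+\epsilon2^{g-i}e_t(C).$$

*Proof.* A level-$j$ cell contains at most one point of each net $Z_j(D)$. So a level-$\tau$ cell $v$ that meets $C$ contributes at most $\mu(v\cap C)$ to $z_\tau$. By Lemma 4.2, the expected contribution is at most $\exp(64\lambda(C)2^{\tau-i})$. This is at most 2: use $\lambda(C)\le L$ if $C$ is crowded, and $\lambda(C)\le\lambda_0$ otherwise.

Now let $j=\tau-t$, and let $v$ be a level-$j$ cell that meets $C$. Let $Q$ consist of the points of $C$ within distance $2^{j+1}/\epsilon$ of $v\cap C$. Then $\operatorname{diam}Q\le2^{j+3}/\epsilon$.

If $v$ contributes to $z_j$, then $\mu(Q)\ge2$. Its contribution is therefore at most $2(\mu(Q)-1)$. Put $\alpha=128\lambda_02^{j-i}/\epsilon\le1$. By Lemma 4.2, the expected contribution is at most
$$2(\exp(\alpha)-1)\le4\alpha\le\tfrac1{32}\,\epsilon2^{g-i}\,2^j.$$
By the definition of the excess, $2^jn_j(C)\le20\cdot2^{i-g}h(C)+e_t(C)$. Summing over $v$ gives the claim. ∎

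**Accepted trials.** Some $\sigma_y$ exceeds $2^{i-3}$ with probability at most $|Y|\exp(-\lambda(C))=1/4$. If $C$ is open, Lemma 4.4 gives
$$\mathbb E|Z(C)|\le b\,h(C)+\epsilon2^{g-i}e(C)\le bK+2^gb^2K\le q/4.$$
By Markov's inequality, every trial is accepted with probability at least $1/2$.

Conditioning on acceptance thus at most doubles the expectation of a nonnegative variable. Applying this to $\mu(Q)-1$, we obtain for the accepted trial
$$\mathbb E[\mu(Q)]\le1+64\lambda(C)s/2^i\qquad\text{if }\operatorname{diam}Q\le s\text{ and }16\lambda(C)s\le2^i.\tag{2}$$
In particular, two points of $C$ at distance $\ell$ are separated with probability at most $64L\ell/2^i$. When the condition in (2) fails, this bound exceeds 1 and holds trivially.

**Lemma 4.5.** *Let $1\le i\le L$. Let $v$ be a cell of level $i-b$, or a cell of level $i-g$ that contains an $i$-calm point. The expected number of level-$i$ clusters that meet $v$ is at most 3.*

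*Proof.* Let $s=2^{i-b+2}$ in the first case and $s=2^{i-g+2}$ in the second, so that $\operatorname{diam}v\le s$. Suppose that every possible level-$i'$ cluster $A$ meeting $v$ has $\lambda(A)\le\lambda_{i'}$. We show that these bounds can be chosen with
$$\sum_{i'>i}64\lambda_{i'}s/2^{i'}\le1.$$
In the first case, take $\lambda_{i'}=L$. The sum is at most $256L2^{-b}$. In the second case, Lemma 4.3 lets us take $\lambda_{i'}=\lambda_0$ for $i'<i+b$, and we take $L$ for larger $i'$. The sum is at most $256(\lambda_02^{-g}+2L2^{-g-b})$. Both quantities are at most 1.

Hence (2) applies to $v\cap A$ at every level $i'>i$. Splitting level $i'$ multiplies the expected number of clusters meeting $v$ by at most $1+64\lambda_{i'}s/2^{i'}$. The product of these factors is at most $\exp(1)<3$. ∎

**The cost of sealing.** For a sealed cluster $C$ of level $i\ge1$, we define a tree $T(C)$ on $Z(C)$, used only in the analysis.

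In each child $D$ and for each $j<\tau$, join every point of $Z_j(D)$ to a nearest point of $Z_{j+1}(D)$. Since $D_j\subseteq D_{j+1}$, this edge has length at most $2^{j+3}$. Join every point of $Z_\tau(D)$ to the hub of $D$, and add the star on the hubs. Let $T(C)$ be a spanning tree of this connected graph. Its edges between different children belong to $G$, and
$$w(T(C))\le2^iz_\tau+\sum_{j<\tau}2^{j+3}z_j.\tag{3}$$

**Lemma 4.6.** *The expected sum of $w(T(C))$ over all sealed clusters of levels $1,\dots,L$ is $O(\epsilon M)$.*

*Proof.* We treat the two types separately.

*Crowded clusters.* Given $C$, inequality (3) and Lemma 4.4 bound the expected weight by $4\cdot2^in_{i-b}(C)$. The center $y$ of a fine cell that meets $C$ is within distance $2^{i+b}$ of a point that is not $i$-calm. Hence
$$|N_{i-b}\cap B(y,2^{i+b+1})|>\Lambda.$$
This condition does not depend on the random choices. By Lemma 2.4, at most $2^{k(2b+1)}\cdot2M2^{b-i}/\Lambda\le2M2^{-b-i}$ centers satisfy it. By Lemma 4.5, level $i$ contributes $O(2^{-b}M)=O(\epsilon M/L)$ in expectation.

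*Dense clusters.* Given $C$, inequality (3) and Lemma 4.4 bound the expected weight by
$$O\Big(2^ih(C)+\epsilon\sum_t2^{-t}e_t(C)\Big).$$
If $h(C)>K$, then $2^ih(C)\le2^ih(C)^2/K$. Otherwise, the definition of a dense cluster gives $2^ih(C)\le2^iK<\epsilon\,e(C)/b^2$. In both cases, the expected weight is
$$O\Big(\frac{2^ih(C)^2}{K}+\epsilon\sum_{t=1}^{b-g}(2^{-t}+b^{-2})\,e_t(C)\Big).\tag{4}$$

Every coarse cell that meets a dense cluster contains an $i$-calm point, so Lemma 4.5 applies to it. The centers of two coarse cells that meet the same cluster are within distance $2^{i+1}$. Summing over the dense clusters of level $i$ and using Lemma 2.4,
$$\mathbb E\sum_Ch(C)^2\le3P_{N_{i-g}}(2^{i+1})\le\frac{6\epsilon KM}{2^iL}.$$
The first term of (4) thus contributes $O(\epsilon M)$ over all levels.

By Lemmas 4.5 and 3.1, the expected sum of $e_t(C)$ over the dense clusters of all levels is at most $12(t+5)M$. Since $\sum_{t\le b}(2^{-t}+b^{-2})(t+5)=O(1)$, the second term also contributes $O(\epsilon M)$. ∎

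*Proof of Lemma 4.1.* We construct tours $H_L,\dots,H_0$, where $H_L$ is optimal. Each $H_i$ depends only on the splits above level $i$, and all its edges between different level-$i$ clusters belong to $G$. Define
$$\Psi_i=w(H_i)+24\epsilon\cdot w(\text{edges of }H_i\text{ inside level-}i\text{ clusters}).$$
We obtain $H_{i-1}$ from $H_i$ by two operations in each level-$i$ cluster $C$.

*Rerouting.* Let $uu'$ be an edge of length $\ell$ between different children $D$ and $D'$ of $C$. Let $j$ be the least integer in $[i-b,\tau]$ with $\ell\le2^{j+1}/\epsilon$, or let $j=\tau$ if there is none. Then $u\in D_j$, $u'\in D'_j$, and $2^j\le\max\{2^{i-b},\epsilon\ell\}$.

Choose $z\in Z_j(D)$ and $z'\in Z_j(D')$ within distance $a=2^{j+2}$ of $u$ and $u'$, respectively. Replace the edge by the path $u,z,z',u'$, omitting loops. The middle edge has length at most $\ell+2a$. The other two edges lie inside children and count with a factor $1+24\epsilon\le2$. The potential therefore increases by at most
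$$6a-24\epsilon\ell\le24\cdot2^{i-b}.$$
An edge of length $\ell$ inside $C$ is rerouted with probability at most $64L\ell/2^i$. Given $H_i$, the total expected increase is at most $1536L2^{-b}\Psi_i\le(\epsilon/L)\Psi_i$.

*Patching.* Every edge between children of $C$ now has both ends in $Z(C)$. If $C$ is open, these edges belong to $G$. If $C$ is sealed, delete them and apply Fact 2.2 with $T(C)$. This increases the potential by at most $4w(T(C))$, and all remaining edges between children belong to $G$.

Combining the two operations over all levels and using Lemma 4.6,
$$\mathbb E[w(H_0)]\le\mathbb E[\Psi_0]\le(1+\epsilon/L)^L\big((1+24\epsilon)\mathrm{OPT}+O(\epsilon M)\big).$$
Finally, delete the edges inside each level-0 cluster and apply Fact 2.2 with its star. This adds at most $2n=2\epsilon M$ and gives a tour in $G$. The lemma follows from $M\le\mathrm{OPT}$. ∎

### 4.3 Time Complexity

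**Lemma 4.7.** *The graph $G$ has a tree decomposition of width $O(bq)$, computable in polynomial time from the cluster hierarchy.*

*Proof.* Regard each level-0 cluster as sealed, with singleton children of level $-1$ that are their own hubs. Let $S(A)=Z(A)$ if $A$ is open, and let $S(A)$ be the set of hubs of its children if $A$ is sealed. For a cluster $C$, put
$$\partial C=C\cap\bigcup_{A\text{ a proper ancestor of }C}S(A).$$

Let $C$ have level $i$. It has at most $L+1$ proper ancestors and lies in one child $D$ of each. Their contributions to $\partial C$ are as follows.

- A sealed ancestor contributes at most one point.
- An open ancestor of level below $i+b$ contributes at most $q$ points. There are fewer than $b$ such ancestors.
- An open ancestor of level at least $i+b$ contributes at most $b$ points. Indeed, it has at most $b$ nets $Z_j(D)$, all with $j\ge i$, and each has at most one point in $C$.

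Hence $|\partial C|\le bq+b(L+1)=O(bq)$.

Use the cluster hierarchy as the decomposition tree. A level-$(-1)$ cluster is its own bag, and an open cluster $C$ has the bag $\partial C\cup Z(C)$. A sealed cluster $C$ whose star has center $z_0$ has the bag $\partial C\cup\{z_0\}$. For each of its children, with hub $z$, subdivide the tree edge to that child by a node with the bag $\partial C\cup\{z_0,z\}$.

Every edge of $G$ lies in a bag. For a point $x$, let $A$ be the highest cluster with $x\in S(A)$. Then $x\in\partial C$ for every lower cluster $C$ that contains $x$. The bags containing $x$ therefore form a path that starts at the leaf $\{x\}$ and ends at $A$ or at a subdividing node just below $A$, together with some adjacent subdividing nodes. This is a connected subtree. ∎

### 4.4 Proof of Theorem 1.1

There are at most $n(L+2)$ clusters, and each needs at most two trials in expectation. So $G$ is built in expected polynomial time.

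We have $b=O(\log(k/\epsilon))\log\log n$, $L=O(\log(1/\epsilon))\log n$ and $2^g=O(kb/\epsilon^2)$. The width in Lemma 4.7 is thus
$$\omega=O(2^gb^3K)\le(k/\epsilon)^{O(k)}\log n\,(\log\log n)^{k+5}.$$
Fact 2.3 costs an extra factor of $\log\omega$ in the exponent, which gives the stated running time.

The variable $\mathrm{OPT}(G)-\mathrm{OPT}$ is nonnegative, and its expectation is $O(\epsilon)\mathrm{OPT}$ by Lemma 4.1. Dividing $\epsilon$ by a constant and applying Markov's inequality completes the proof. ∎

## 5 Lower Bound

We start from a gap version of Hamiltonicity. It follows from known results, as shown in Appendix A.

**Lemma 5.1.** *There are constants $\gamma>0$ and $c_0$, and a polynomial-time map from 3CNF formulas with $m$ clauses to graphs $F$ of maximum degree 4 on $s=O(m\log^{c_0}m)$ vertices, with the following properties. If the formula is satisfiable, $F$ is Hamiltonian. Otherwise, every cyclic order of the vertices uses at least $\gamma s$ non-edges.*

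### 5.1 Gadget Metric

Identify the vertices of $F$ with $\mathbb Z_s$ and give its edges length 1. Add the de Bruijn edges $\{x,2x\}$ and $\{x,2x+1\}$ with length 2. Let $d_F$ be the shortest-path metric. It has three properties.

- **(G1)** Its optimal tour has length $s$ if the formula is satisfiable, and at least $(1+\gamma)s$ otherwise.
- **(G2)** A ball of radius $r$ has at most $9^r$ points, because all degrees are at most 8.
- **(G3)** For an integer $j\ge0$, a ball of radius $2j$ has at least $\min\{2^j,s\}$ points. Indeed, $j$ steps from $x$ reach all of $2^jx,\dots,2^jx+2^j-1$. In particular, the diameter is at most $2\lceil\log s\rceil$.

### 5.2 Replicated Metric

The parameters in this section are independent of those in Section 4. Fix $\kappa=k-1\ge5$. Let $D$ be the least power of two that is at least $2\lceil\log s\rceil$. Let $R$ be the least power of two that is at least $(\log D)^2$. Put
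$$J=\log(D/R^2),\qquad\Pi=2^{\kappa J},\qquad T=\lceil s/D^{\kappa-3}\rceil.$$
For all $s$ large enough in terms of $k$, we have $J\ge1$, $R\ge8$, and
$$9^{2D/R}\le\frac{s}{D^{\kappa-1}},\qquad D^{\kappa-1}\le2^{R/8}\le s,\qquad4D^{\kappa-1}\le\Pi\le D^\kappa,\qquad\kappa+2\le T\le s.\tag{5}$$
For $1\le\ell\le T$, define
$$\sigma_\ell=(4D)^\ell,\qquad W=sT\sigma_T^2,\qquad Q_\ell=\frac{W}{D^2\sigma_\ell},\qquad u_\ell=\lfloor\sqrt{Q_\ell/\Pi}\rfloor.$$
Since $\sigma_T\ge D^{\kappa+2}$, we have $Q_\ell\ge\Pi$. Hence $Q_\ell/4\le\Pi u_\ell^2\le Q_\ell$.

The space $X$ consists of three kinds of *blocks*.

- **The line.** There are $W/D$ blocks with one point each.
- **Gadgets.** For each scale $\ell$, there are $c_\ell=W/(sT\sigma_\ell)$ copies of the metric $\sigma_\ell d_F$.
- **Fillers.** For each scale $\ell$, there is one block $[u_\ell]\times[2^\kappa]^J$, with coordinates numbered $0,\dots,J$. Two points whose last differing coordinate is $j$ have distance $2^jR\sigma_\ell$. This is an ultrametric of diameter $D\sigma_\ell/R$.

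Each block has a position in $\mathbb R$. The line occupies the positions $1,\dots,W/D$. The other blocks follow in order of increasing scale, and a block of scale $\ell$ is placed $2D\sigma_\ell$ after its predecessor. The distance between points of different blocks is the distance between their positions.

A block of scale $\ell$ has diameter at most $D\sigma_\ell$ and is at distance at least $2D\sigma_\ell$ from all other blocks. So $X$ is a metric space.

**Lemma 5.2.** *If the formula is satisfiable, $\mathrm{OPT}\le(1+o(1))W$ as $s\to\infty$. Otherwise, $\mathrm{OPT}\ge(1+\gamma)W$. Moreover, $\log|X|\le s/\log^{k-5}s$ for large $s$.*

*Proof.* Note that $\sum_\ell c_\ell s\sigma_\ell=W$. In the satisfiable case, the gadgets therefore have tours of total length $W$.

The filler of scale $\ell$ has $u_\ell\Pi\le\sqrt{Q_\ell\Pi}$ points, so it has a tour of length at most $\sqrt{W\Pi\sigma_\ell}$. These lengths sum to at most $T\sqrt{W\Pi\sigma_T}\le W/D$, because $TD^2\Pi\le s\sigma_T$.

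The positions span an interval of length at most $W/D+4DW/s$. A doubled path through one point of each block joins all the tours at cost $o(W)$.

Conversely, take a Hamiltonian cycle of $X$, orient it, and shortcut it to each gadget. An excursion outside a gadget is replaced by an edge no longer than the gadget's diameter. Charge this edge to the first edge of the excursion, which is longer. No edge is charged twice, so $\mathrm{OPT}$ is at least the sum of the gadgets' optimal values. Now apply (G1).

Finally, $|X|\le3W$, and $\log(3W)=O(T\log D)=O(s\log\log s/\log^{k-4}s)$. ∎

### 5.3 Bounding the Correlation Dimension

**Lemma 5.3.** *The space $X$ has correlation dimension at most $k$.*

*Proof.* Let $N$ be a $\rho$-net of $X$ and let $r>0$. If $\rho>2r$, then $P_N(2r)=P_N(r)$, so assume $\rho\le2r$.

Call a block *small* if it belongs to the line or has a scale $\ell$ with $D\sigma_\ell\le r$. Every other block is more than $2r$ away from all remaining blocks. Call such a block *frozen* if $\sigma_\ell>2r$, and *active* otherwise. We count the pairs of $N$ within distance $2r$ by type.

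*Small and frozen blocks.* Cut $\mathbb R$ into half-open intervals of length $r$. Let $m_j$ be the number of net points in small blocks positioned in interval $j$. Any two of these points are within distance $r$. The small blocks contribute at most
$$\sum_{|j-j'|\le2}m_jm_{j'}\le5\sum_jm_j^2$$
pairs. Frozen blocks contribute only pairs $(x,x)$. Together, these two types contribute at most $5P_N(r)$.

An active block satisfies $\sigma_\ell\le2r<2D\sigma_\ell$, so at most one scale is active. Suppose there is one, and drop the index $\ell$ from $\sigma_\ell,Q_\ell,u_\ell,c_\ell$. A ball of radius $\rho$ contains at most $2\rho+1\le5D\sigma$ points of the line. Since $N$ covers the line,
$$P_N(r)\ge|N|\ge Q/5.\tag{6}$$

*The active filler.* If $r<R\sigma$, two of its points within distance $2r$ differ only in coordinate 0. There are at most $\Pi u^2\le Q\le5P_N(r)$ such pairs.

If $r\ge R\sigma$, the balls of radius $2r$ partition the filler, and each is a disjoint union of at most $2^\kappa$ balls of radius $r$. By Cauchy–Schwarz, there are at most $2^\kappa P_N(r)$ pairs. This last bound therefore holds in both cases.

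*The active gadgets.* Their total number of points is
$$cs=QD^2/T\le QD^{\kappa-1}/s.$$
We distinguish three cases.

1. Suppose $r<D\sigma/R$. By (G2) and (5), a ball of radius $2r$ has at most $s/D^{\kappa-1}$ points. So there are at most $Q$ pairs.
2. Suppose $\rho\ge R\sigma$. In a gadget, the balls of radius $R\sigma/4$ around the net points are disjoint. By (G3) and (5), each has at least $D^{\kappa-1}$ points. A gadget thus contains at most $s/D^{\kappa-1}$ net points, and again there are at most $Q$ pairs.
3. Suppose $r\ge D\sigma/R$ and $\rho<R\sigma$. Each point of the active filler is more than $\rho$ away from every other point of $X$, so the whole filler belongs to $N$. Its diameter is at most $r$. Hence
$$P_N(r)\ge(u\Pi)^2\ge\Pi Q/4\ge D^{\kappa-1}Q\ge cs^2,$$
and $cs^2$ bounds the number of pairs inside the active gadgets.

By (6), the active gadgets contribute at most $5P_N(r)$ in every case. In total,
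$$P_N(2r)\le(2^\kappa+10)P_N(r)\le2^kP_N(r).\qquad∎$$

### 5.4 Proof of Theorem 1.2

Let $\epsilon_0=\gamma/2$. Given a formula, construct $F$ by Lemma 5.1. If $s$ is below a constant depending on $k$, decide Hamiltonicity by brute force. Otherwise, construct $X$ in time polynomial in $n=|X|$.

By Lemma 5.3, the assumed algorithm applies to $X$. By Lemma 5.2, its tour is shorter than $(1+\gamma)W$ exactly when the formula is satisfiable.

We have $\log n\le s/\log^{k-5}s$ and $\log\log n\le\log s$. The logarithm of the running time is therefore
$$O(s\log^{t+5-k}s+\log m)=O(m\log^{t+5+c_0-k}m).$$
The theorem holds with $c=c_0+5$. ∎

## 6 Conclusion

Replacing a worst-case growth bound by an average one preserves quasi-polynomial approximability of TSP. Under Hypothesis 1.3, it does not preserve the existence of a PTAS, and the optimal running time is $n^{(\log\log n)^{k\pm O(1)}}$.

We do not know whether the failure of Hypothesis 1.3 would imply a PTAS. It is also open whether a PTAS exists for small values of $k$, where Theorem 1.2 gives no obstruction.

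## A Omitted Proof from Section 5

*Proof of Lemma 5.1.* We use the quasi-linear PCP theorem [BS08, Din07], followed by the linear-size occurrence reduction of [PY91]. Together they give constants $B$, $\gamma'>0$ and $c_0$, and a polynomial-time map from 3CNF formulas with $m$ clauses to 3CNF formulas with $m'=O(m\log^{c_0}m)$ clauses. Each variable occurs at most $B$ times. Satisfiable formulas remain satisfiable, and otherwise every assignment violates at least $\gamma'm'$ clauses.

We apply the textbook reduction to Hamiltonicity. Gap-preserving reductions of this kind are known [PY93, Gol20]; we check the form that we need.

**A directed graph.** Variable $i$ has a connector $t_i$ and a row $(i,0),\dots,(i,3B)$, with arcs in both directions between consecutive row vertices. There are arcs from $t_i$ to both ends of the row, and from both ends to $t_{i+1}$, with indices taken cyclically.

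Each clause has a vertex $v$. The $j$-th occurrence of variable $i$ uses $a=(i,3j-2)$ and $a'=(i,3j-1)$. A positive occurrence in $v$ adds the arcs $a\to v\to a'$, and a negative one adds $a'\to v\to a$.

A satisfying assignment gives a Hamiltonian cycle. Traverse the rows of true variables forward and the others backward, and visit each clause from one true literal.

Now consider a cyclic order with $z'$ steps that are not arcs. Call variable $i$ *clean* if all steps into and out of $t_i$ and its row are arcs. We claim that a clean row is traversed from one end to the other, and that it detours only to clauses satisfied by this direction.

By symmetry, suppose that $t_i$ steps to $(i,0)$. If the next vertex were $t_{i+1}$, then $(i,3B)$ would have $(i,3B-1)$ as both predecessor and successor, which is impossible. So the next vertex is $(i,1)$. Inductively, suppose that $(i,3j-3)$ steps to $a$, and let $p=(i,3j)$.

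- If $a$ steps to a clause $v$, the occurrence is positive. The only available successor of $a'$ is $p$, and then its only available predecessor is $v$.
- Otherwise, $a$ steps to $a'$. Suppose that $a'$ steps to a clause. If $j<B$, then $(i,3j+1)$ is the only available predecessor and successor of $p$. If $j=B$, then $p$ has no available predecessor. Both are impossible, so $a'$ steps to $p$.

If $j<B$, the vertex $p$ must then step to $(i,3j+1)$. This proves the claim.

Assign each clean variable according to the direction of its row, and assign the others arbitrarily. A violated clause is either entered by a non-arc or contains an unclean variable. At most $2z'$ variables are unclean, so at most $(2B+1)z'$ clauses are violated.

**An undirected graph.** Replace each vertex $v$ by a path $v^-,v^0,v^+$, and each arc $uv$ by the edge $u^+v^-$. The resulting graph $F$ has maximum degree at most 4 and $s=\Theta(m')$ vertices. It is Hamiltonian exactly when the directed graph is.

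Take a cyclic order of $F$ with $z\ge1$ non-edges. Removing them leaves $z$ paths. Call a triple *broken* if its middle vertex is incident to a non-edge of the order. There are at most $2z$ broken triples.

Deleting their vertices leaves at most $7z$ paths, each made of whole triples. Each such path, read in one of its two directions, is a directed path of the original graph. Adding the broken triples as single vertices and concatenating gives a cyclic order with $z'\le9z$ non-arcs.

In the unsatisfiable case, it follows that $z\ge\gamma'm'/(9(2B+1))=\Omega(s)$. ∎
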